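\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A two-sided quasi-analyticity threshold\\ for trigonometric null-series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact trade-off between the sizes of the analytic and anti-analytic halves of a trigonometric null-series. The theorem of Ivashev-Musatov and the threshold of Kozma and Olevski\u\i{} are its two endpoints. We also find the threshold for irregular rates of decay, where it takes a different form.
\end{abstract}

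\section{Introduction}

\subsection{}
A \emph{null-series} is a nontrivial series
\begin{equation}\label{series}
\sum_{n=-\infty}^{\infty}c(n)e^{2\pi int}
\end{equation}
whose symmetric partial sums tend to zero almost everywhere. We call it \emph{compact} if they tend to zero everywhere outside a compact set of measure zero. The first example was found by Menshov in 1916.

The coefficients of a null-series are never in $l^2$, but they can come very close. By a theorem of Ivashev-Musatov \cite{I57}, in the form given by K\"orner \cite{K77,K78}, one can have $|c(n)|\le\phi(|n|)$ for any decreasing $\phi\notin l^2$ which is \emph{doubling}, meaning that $\inf_n\phi(2n)/\phi(n)>0$.

Kozma and Olevski\u\i{} discovered that one half of the series can be much smaller \cite{KO03}. In \cite{KO06} they proved that, for regular $\omega$, a null-series with
\begin{equation}\label{KO}
c(-n)=O(e^{-\omega(\log n)}),\qquad n\to+\infty,
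\end{equation}
exists if and only if $\sum1/\omega(n)=\infty$. Here regularity means that $\omega(t)/t$ increases and, for the existence part, that $\omega(t)=e^{o(t)}$. Later work on this asymmetry concerns the sets which support such objects; see \cite{KO13,LP26}.

These results leave two questions open. First, how large must the analytic half be when the anti-analytic half is small? In \cite[\S3.10, Remark 3]{KO06} it is outlined how to put it in every $l^{2+\eps}$; we know of no sharp result. Second, what is the threshold when regularity is dropped? Remark 2 there raises the question whether the growth restriction on $\omega$ is needed. We answer both questions.

\subsection{}
Throughout the paper $\phi$ and $\rho$ are sequences with
\[
1=\phi(0)\ge\phi(1)\ge\dots>0,\qquad 0=\rho(0)\le\rho(1)\le\dots,
\qquad\text{and}\qquad S(x):=\sum_{0\le n\le x}\phi(n)^2 .
\]
Consider the pair of bounds
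\begin{equation}\label{point}
|c(n)|\le\phi(n),\qquad |c(-n)|\le\phi(n)e^{-\rho(n)},\qquad n\ge0 .
\end{equation}

\begin{thm}\label{regular}
Let $\phi$ be doubling, and let $\rho(n)/n^\alpha$, $n\ge1$, be positive and nonincreasing for some $\alpha\in(0,1)$. A null-series satisfying \eqref{point} exists if and only if
\begin{equation}\label{crit}
\sum_{n\ge1}\frac{\phi(n)^2}{S(n)\,\rho(n)}=\infty .
\end{equation}
If $\phi\equiv1$, it is enough to assume that $\rho(1)>0$ and $\rho(n)=O(n^\alpha)$.
\end{thm}

For bounded $\rho$, condition \eqref{crit} says that $\phi\notin l^2$, and we recover the Ivashev-Musatov theorem as stated above. For $\phi\equiv1$ and $\rho(n)=\omega(\log n)$ we recover the threshold of \cite{KO06}, under weaker hypotheses. Here are two intermediate cases.

\begin{itemize}
\item If $c(n)=O(n^{-1/2})$ for $n>0$, then $\sqrt n\,c(-n)$ can decay faster than every power of $\log n$, but cannot be $O(\exp(-(\log\log n)^{1+\eps}))$.
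\item A null-series with $C^\infty$ anti-analytic half can satisfy
\[
c(n)=O\big(n^{-1/2+(\log\log n)^{-\beta}}\big),\qquad n\to+\infty,
\]
with $\beta=1$, but not with any $\beta>1$.
\end{itemize}

\subsection{}
For irregular $\rho$ the criterion \eqref{crit} is false, even when $\phi\equiv1$ (see \S\ref{remarks}). To state the correct one, define
\[
\ell(s):=\sum_{n\ge1}\frac{(\rho(n)-s)^+}{n(n+1)},\qquad
J(\phi,\rho):=\int_1^\infty\log S\Big(\frac1{\ell(s)}\Big)\frac{ds}{s^2},
\]
with $1/0=\infty$ and $1/\infty=0$. Besides \eqref{point} we consider the bounds in the mean
\begin{equation}\label{mean}
\sum_{n=0}^{N}|c(n)|^2\le S(N),\qquad\sum_{n=N}^\infty|c(-n)|^2\le e^{-\rho(N)},\qquad N\ge1 .
\end{equation}
The next two theorems are our main results. They hold for all $\phi$ and $\rho$ as in \S1.2, with no regularity assumed.

\begin{thm}\label{unique}
Let $J(\phi,\rho)<\infty$. Then
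\begin{itemize}
\item[\rm(i)] no null-series satisfies \eqref{mean};
\item[\rm(ii)] no compact null-series satisfies \eqref{point}.
\end{itemize}
\end{thm}

\begin{thm}\label{exist}
Let $J(\phi,\rho)=\infty$. Then there is a compact null-series which satisfies \eqref{mean} and
\[
|c(n)|\le\phi(n)+e^{-\rho(n)},\qquad|c(-n)|\le e^{-\rho(n)},\qquad n\ge0 .
\]
If $\phi$ is doubling, it can be chosen to satisfy \eqref{point} as well.
\end{thm}

Thus the problem with the bounds \eqref{mean} is solved for all monotone data. The same is true for pointwise bounds, once the smaller majorant stays slightly away from the edge of $l^2$.

\begin{cor}
Let $\psi\le\phi$ be positive and nonincreasing, with $\psi(0)=1$ and $\psi\in l^q$ for some $q<2$. A null-series with $|c(n)|\le\phi(n)$ and $|c(-n)|\le\psi(n)$ for $n\ge0$ exists if and only if $J(\phi,\log1/\psi)=\infty$.
\end{cor}

When the analytic half is unrestricted ($\phi\equiv1$), the condition for existence reads
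\[
\int_1^\infty\log^+\frac1{\ell(s)}\,\frac{ds}{s^2}=\infty .
\]
It accounts for both known obstructions. One is that of \cite{KO06}. The other is classical quasi-analyticity, $\sum\rho(n)/n^2=\infty$, which is the case $\ell\equiv\infty$; there uniqueness goes back to Levinson and Cartwright, Beurling \cite{B89} and Borichev \cite{B88}.

\section{Preliminaries}

\subsection{}
We identify $\T=\R/\mathbb Z$ with the unit circle by $\zeta=e^{2\pi it}$, and write $m$ for its normalized Lebesgue measure. The Poisson integral of $f$ at $r\zeta$ is $P_rf(\zeta)$. On the line, $\widehat h(\xi)=\int h(t)e^{-2\pi i\xi t}\,dt$. For real $x\ge0$ we put $\rho(x)=\rho(\lfloor x\rfloor)$. The letters $C$ and $c$, without an argument, are positive constants which may change from line to line.

\subsection{}
Since $S(x)/(\lfloor x\rfloor+1)$ does not increase,
\begin{equation}\label{S1}
S(\lambda x)\le2\lambda S(x),\qquad\lambda\ge1,\ x\ge0 .
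\end{equation}
Splitting into dyadic blocks, we deduce that for $b(n)\ge0$ and $X\ge1$,
\begin{equation}\label{S2}
\sum_{|n|\le x}b(n)\le AS(x)\ \text{ for all }x\ge1
\quad\Longrightarrow\quad
\sum_nb(n)\min\Big\{1,\frac{X^2}{n^2}\Big\}\le9AS(X).
\end{equation}
Let $N_\rho(s)$ be the first $n$ with $\rho(n)>s$, or $\infty$ if there is none. By Fubini's theorem,
\begin{equation}\label{ell}
\ell(s)=\int_s^\infty\frac{du}{N_\rho(u)} .
\end{equation}
Replacing $\rho$ by $a\rho$, $a>0$, changes $\ell(s)$ to $a\ell(s/a)$. Hence, by \eqref{S1}, \emph{the finiteness of $J$ is unaffected when $\rho$ is multiplied by a positive constant.}

\subsection{Quoted results}
We use the theorems of Carleson and Abel, the Hardy--Littlewood maximal theorems, and basic facts on $H^2$ and harmonic measure. We need Riemann localization in the following form (see \cite[Chap.~V]{KS94}).

\medskip
\emph{Let $c(n)\to0$. The series \eqref{series} converges to zero on an open set if and only if the distribution with Fourier coefficients $c(n)$ vanishes on that set.}

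\medskip
We also need the partial colouring lemma of Lovett and Meka \cite{LM15}, a descendant of Spencer's theorem \cite{S85}.

\medskip
\emph{Let $u_i\in\R^k$ and $\lambda_i\ge0$, $i=1,2,\dots$, with $\sum e^{-\lambda_i^2/16}\le k/16$. Then there is $\epsilon\in[-1,1]^k$, with at least $k/2$ coordinates equal to $\pm1$, such that $|\langle\epsilon,u_i\rangle|\le\lambda_i\|u_i\|_2$ for all $i$.}

\medskip
In \cite{LM15} (Theorem 4 of the arXiv version) there are finitely many vectors, and half of the coordinates are within an arbitrarily small distance of $\pm1$. The statement above follows by compactness of the cube.

\subsection{Deduction of Theorem \ref{regular} and the Corollary}
The quantity $\phi(n)^2/S(n)$ is comparable to $\log(S(n)/S(n-1))$, and
\[
\sum_{n\ge1}\frac1{\rho(n)}\log\frac{S(n)}{S(n-1)}=\int_{\rho(1)}^\infty\log S(N_\rho(s)-1)\,\frac{ds}{s^2}.
\]
So \eqref{crit} is equivalent to the divergence of $J':=\int_1^\infty s^{-2}\log S(N_\rho(s))\,ds$.

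Suppose $J'<\infty$. By \eqref{ell}, $1/\ell(s)\le N_\rho(s+1)$, so $J<\infty$. Also $\log S(N_\rho(s))=o(s)$, and taking $s=\rho(n)$ gives $S(n)^2\le Ce^{\rho(n)}$. Therefore \eqref{point} implies
\[
\sum_{n\ge N}|c(-n)|^2\le Ce^{-\rho(N)}\sum_{n\ge1}\frac{\phi(n)^2}{S(n)^2}\le Ce^{-\rho(N)},
\]
and Theorem \ref{unique}(i) applies to a small multiple of the series.

Suppose $J'=\infty$. If $\rho(n)/n^\alpha$ does not increase and $s\ge\rho(1)$, then $\rho(n)\le s(2n/N_\rho(s))^\alpha$ for $n\ge N_\rho(s)$. Hence $\ell(s)\le Cs/N_\rho(s)$, and $J=\infty$ by \eqref{S1}. If $\phi\equiv1$ and $\rho(n)=O(n^\alpha)$, then $\ell(s)\le CN_\rho(s)^{\alpha-1}$, and again $J=\infty$. Now Theorem \ref{exist} applies, and Theorem \ref{regular} follows.

In the Corollary put $\rho=\log1/\psi$. For existence, halve the series of Theorem \ref{exist}. For uniqueness, note that $\sum_{n\ge N}\psi(n)^2\le C\psi(N)^{2-q}$ and use Theorem \ref{unique}(i) with $(2-q)\rho$.

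\section{Construction of the null-series}

\subsection{}
This section proves Theorem \ref{exist}. The series will be the Fourier series of an infinite product. Its $j$th factor is bounded by $R_j$, is analytic up to an error $e^{-D_j}$, and vanishes on a proportion about $(\log R_j)/D_j$ of what is left of the circle. This rate of exchange between depth and height also underlies the construction in \cite{KO06}, which uses the exponential of a random harmonic function. The use of products of rapidly oscillating factors comes from \cite{I57,K77}.

Each factor is built from short wave packets with signs. Random signs would cost a factor $\sqrt{\log n}$ in the coefficients, which is too much. We choose them by partial colouring, a method applied to flat polynomials in \cite{S85,BBMST}.

\subsection{Parameters}
For large $D\in\{2,4,8,\dots\}$ let $R(D)$ be the largest number of the form $2^{20^i}$ with $R^{20}\le\min\{e^D,S(1/\ell(D))\}$. Since $J=\infty$, we have $\sum_D(\log R(D))/D=\infty$. The sum still diverges if, for each value of $R$, we keep only the smallest $D$. We may then also discard those $D$ with $\log R(D)<\sqrt D$, and finitely many others. This leaves increasing sequences $D_j$, $R_j$, $j\ge1$, of powers of two with
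\begin{equation}\label{par}
R_{j+1}\ge R_j^{20},\qquad R_j\ge e^{\sqrt{D_j}},\qquad R_j^{20}\le\min\{e^{D_j},S(1/\ell(D_j))\},\qquad\sum_j\frac{\log R_j}{D_j}=\infty .
\end{equation}
We take $D_1$ larger than a suitable absolute constant. Then fixed powers of $D_j$ are negligible compared with $R_j$, which we use without comment.

Let $X_0=1$, and let $X_j$ be the least integer with $S(X_j)\ge R_j^{20}$. Then
\begin{equation}\label{X}
S(X_{j-1})\le2R_j,\qquad S(X_j)\le2e^{D_j},\qquad\ell(D_j)\le1/X_j,\qquad\rho(X_j)\le D_j+1 .
\end{equation}
The last inequality holds because $\ell(D)\ge(\rho(X)-D)/X$ for integers $X\ge1$. When $j$ is fixed we write $R,D,X$ for $R_j,D_j,X_j$.

\subsection{Cells}
Fix $j$ and consider the powers of two $M$ with $R^4X_{j-1}\le M\le X_j$. By \eqref{S1} and \eqref{X},
\[
\sum_MM\phi(M)^2\ge S(X_j)-S(2R^4X_{j-1})\ge R^{20}-8R^5 .
\]
Among those $M$ for which $\phi(M)$ lies in the same interval $(2^{-i-1},2^{-i}]$, keep only the largest. This reduces the sum by a factor of at most $8$. The remaining set $\M_j$ satisfies
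\begin{equation}\label{Mj}
R^{19}\le\sum_{M\in\M_j}M\phi(M)^2\le4e^{D},\qquad\sum_{M\in\M_j,\,M\ge n}\phi(M)\le4\phi(n)\quad(n\ge0).
\end{equation}

For each $M\in\M_j$ take as many closed intervals of length $\delta=R^2/M$ as fit into a total length $R^{-14}M\phi(M)^2$. Together they have length at least $R^5-1$. Lay them side by side starting from $0$, longer ones first, and stop when $[0,1]$ is filled. We get a partition of $[0,1]$ into dyadic intervals, called the \emph{cells of rank $j$}. The cells coming from a given $M$ are said to be of \emph{type} $M$. They are consecutive, and their number $L$ satisfies
\begin{equation}\label{L}
\delta\sqrt L\le R^{-6}\phi(M).
\end{equation}
The length of every cell of rank $j$ satisfies
\begin{equation}\label{len}
R_j^2/X_j\le\delta\le1/(R_j^2X_{j-1}).
\end{equation}
In particular each partition refines the previous one.

\subsection{The wave packet}

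\begin{lem}\label{packet}
For each $j$ there is a smooth function $h=h_j$ on $\R$, supported in $(0,1)$, with $|h|\le R^{1/2}$ and the following properties.
\begin{itemize}
\item[\rm(i)] Each of the sets $\{h=1\}$ and $\{h=-1\}$ contains a union of dyadic intervals of length $1/R$ with total measure at least $c(\log R)/D$.
\item[\rm(ii)] $|\widehat h(\xi)|\le2e^{-10D}$ for all $\xi\le2$.
\item[\rm(iii)] $|\widehat h(\xi)|\le R^{1/2}\exp\big(-\sqrt{|\xi|/R}-(\rho(X|\xi|/R)-D)^+\big)$ for all $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Put $b=\frac14\log R$ and $p=b/(15D)$, and define
\[
u(z)=\frac{\sqrt b\,z}{\sqrt{1-(1-p)z^2}},\qquad H(z)=\frac{2u(z)}{\sqrt\pi}\int_0^1e^{-s^2u(z)^2}\,ds .
\]
The function $H$ is odd and analytic near the closed unit disk. On the circle $u^2=b/(\bar z^2-1+p)$, so $|u|^2\le15D$ and $\re u^2\ge-b$. Hence $|H|\le2\sqrt{15D}\,e^b\le R^{1/3}$.

On the arc $|z-1|\le p/4$ we have $u^2=15D/(1+\vartheta)$ with $|\vartheta|\le\frac12$. There $\re u^2\ge10D$ and, by continuity, $\re u>0$. Consequently
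\[
|1-H|=\Big|\frac{2u}{\sqrt\pi}\int_1^\infty e^{-s^2u^2}\,ds\Big|\le e^{-10D}
\]
on this arc, and $|1+H|\le e^{-10D}$ on the opposite one.

Fix a probability density $\gamma$ on $[-1,1]$ with $|\widehat\gamma(\xi)|\le Ce^{-\sqrt{|\xi|}}$ (a Gevrey bump function). Let $\chi$ be the convolution of $\mathbf 1_{[1/4,3/4]}$ with $8\gamma(8t)$, and put $h^0(t)=\chi(t)H(e^{2\pi iD^3t})$. As $H(0)=0$, for $\xi\le2$ we have
\[
|\widehat{h^0}(\xi)|\le R^{1/3}\sum_{q\ge1}|\widehat\chi(\xi-qD^3)|\le e^{-10D}.
\]
Let $A_\pm=\{t\in[\frac38,\frac58]:|e^{2\pi iD^3t}\mp1|\le p/4\}$. Each of these sets contains at least $D^3/5$ disjoint intervals of length $p/(13D^3)$, and this length is much larger than $1/R$. Let $h^1=\pm1$ on $A_\pm$ and $h^1=h^0$ elsewhere. Then $|h^1-h^0|\le e^{-10D}$, so $h^1$ satisfies (ii).

It remains to smooth $h^1$, which we do with a classical infinite convolution. Let $\kappa$ be the convolution, over all integers $s>D$, of the uniform probability measures on the centred intervals of length $1/N_\rho(s)$ (a point mass if the length is $0$). By \eqref{ell} and \eqref{X}, $\kappa$ is supported in $[-1/X,1/X]$. If $s<\rho(|\xi|)$, then $|\xi|\ge N_\rho(s)$, and the corresponding factor of $\widehat\kappa(\xi)$ has modulus at most $1/\pi$. Hence
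\[
|\widehat\kappa(\xi)|\le\exp\big(1-(\rho(|\xi|)-D)^+\big).
\]
Let $h$ be the convolution of $h^1$ with $R\gamma(Rt)$ and with the image of $\kappa$ under $t\mapsto Xt/R$. This averages $h^1$ over shifts of size at most $2/R$, so (i) and (ii) hold. Multiplying the three Fourier transforms gives (iii).
\end{proof}

\subsection{The product}
For a cell $Q=[t_Q,t_Q+\delta]$ of rank $j$ put $h_Q(t)=h_j((t-t_Q)/\delta)$. Define
\[
U_0=1,\qquad U_j=U_{j-1}\Big(1+\sum_{Q\text{ of rank }j}\epsilon_Qh_Q\Big),
\]
where the numbers $\epsilon_Q\in[-1,1]$ will be chosen later. The next lemma holds for every choice.

\begin{lem}\label{cell}
Let $Q$ be a cell of rank $j$, type $M$ and length $\delta$, and let $v$ be the Fourier transform on $\R$ of $U_{j-1}h_Q/(R\delta)$. Then $|U_{j-1}h_Q|\le R$, and
\begin{alignat}{2}
|v(\xi)|&\le\exp\Big(-\tfrac12\sqrt{R|\xi|/M}-(\rho(2|\xi|)-D)^+\Big),&\qquad&\xi\in\R,\label{v1}\\
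|v(\xi)|&\le e^{-9D},&&\xi\le1/\delta.\label{v2}
\end{alignat}
\end{lem}

\begin{proof}
For $i\le j$ let $Q_i\supset Q$ be the cell of rank $i$, with type $M_i$ and length $\delta_i$. Then $U_{j-1}h_Q=h_Q\prod_{i<j}(1+\epsilon_{Q_i}h_{Q_i})$. By \eqref{par}, $\prod_{i<j}R_i^2\le R^{1/4}$, and the first claim follows.

Define the weights
\[
w_i(\xi)=\exp\Big(\tfrac12\sqrt{R_i|\xi|/M_i}+(\rho(R_i|\xi|)-D_i)^+\Big).
\]
Lemma \ref{packet}(iii) and \eqref{len} give
\[
|\widehat{h_{Q_i}}(\xi)|\,w_i(\xi)\le\delta_iR_i^{1/2}\exp\big(-\tfrac12\sqrt{\delta_i|\xi|/R_i}\big).
\]
So the Fourier transform of $1+\epsilon_{Q_i}h_{Q_i}$ is a measure $\nu_i$ with $\int w_i\,d|\nu_i|\le1+16R_i^{3/2}\le R_i^2$. We have
\begin{equation}\label{conv}
R\delta\,v(\xi)=\int\widehat{h_Q}(\xi_j)\,d\nu_1(\xi_1)\cdots d\nu_{j-1}(\xi_{j-1}),\qquad\xi_j:=\xi-\xi_1-\dots-\xi_{j-1}.
\end{equation}
The ratios $R_i/M_i$ decrease with $i$, and the square root is subadditive. Also $\sum1/R_i\le\frac12$, so $R_i|\xi_i|\ge2|\xi|$ for some $i\le j$. Hence $1/\prod_{i\le j}w_i(\xi_i)$ is at most the right side of \eqref{v1}, and \eqref{v1} follows from \eqref{conv}.

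Now let $\xi\le1/\delta$. By Lemma \ref{packet}(ii), the region $|\xi_1+\dots+\xi_{j-1}|\le1/\delta$ contributes at most $2\delta e^{-10D}R^{1/4}$ to \eqref{conv}. Outside this region \eqref{len} gives
\[
\prod_{i<j}w_i(\xi_i)\ge\exp\big(\tfrac12(\delta X_{j-1})^{-1/2}\big)\ge e^{R/2},
\]
so the remaining contribution is at most $\delta R^{3/4}e^{-R/2}$. This proves \eqref{v2}.
\end{proof}

\subsection{The choice of signs}

\begin{lem}\label{signs}
Let $1\le k\le L$ be integers, and let $v_1,\dots,v_k:\R\to\mathbb C$ satisfy $|v_l|\le1$ and $|v_l'|\le2\pi L$. For $q\in\mathbb Z$ put $\Omega_q=\max_l\max_{[q,q+1]}|v_l|$. Then there are $\epsilon_l\in[-1,1]$, at least half of them equal to $\pm1$, such that
\[
\Big|\sum_l\epsilon_lv_l(x)\Big|\le C(1+|q|)\sqrt{L\,\Omega_q}\qquad\text{for all }q\in\mathbb Z,\ x\in[q,q+1),
\]
where $C$ is absolute.
\end{lem}

\begin{proof}
Write $\mathbf v=(v_1,\dots,v_k)$ and $x_r=\lfloor4^rLx\rfloor/(4^rL)$. Then $\mathbf v(x)=\sum_{r\ge0}\Delta_r(x)$, where $\Delta_0(x)=\mathbf v(x_0)$ and $\Delta_r(x)=\mathbf v(x_r)-\mathbf v(x_{r-1})$. For $x\in[q,q+1)$ the vector $\Delta_r(x)$ takes at most $4^rL$ values, and its entries are bounded by
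\[
\min\{2\Omega_q,\,8\pi4^{-r}\}\le C2^{-r}\sqrt{\Omega_q}.
\]
Apply the partial colouring lemma to the real and imaginary parts of all these vectors, with $\lambda=C_0(1+r+|q|)\sqrt{L/k}$. Since $te^{-at}\le e^{-a}$ for $a,t\ge1$,
\[
\sum e^{-\lambda^2/16}\le2k\sum_{q,r}4^re^{-C_0^2(1+r+|q|)^2/16}\le k/16
\]
when $C_0$ is large. We obtain $|\langle\epsilon,\Delta_r(x)\rangle|\le C(1+r+|q|)2^{-r}\sqrt{L\,\Omega_q}$. Now sum over $r$.
\end{proof}

We choose the $\epsilon_Q$ by induction on the rank, together with compact sets $K_j$. Each $K_j$ will be a union of cells of rank $j+1$, outside which $U_j=0$. Start with $K_0=[0,1]$.

At step $j$ put $\epsilon_Q=0$ for $Q\not\subset K_{j-1}$. Fix $M\in\M_j$, and let $[t_0,t_0+L\delta]$ be the union of the cells of type $M$. To those of them which lie in $K_{j-1}$, if there are any, associate the functions
\[
v_Q(x)=\frac1{R\delta}\int_QU_{j-1}(t)h_Q(t)e^{-2\pi ix(t-t_0)/\delta}\,dt .
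\]
They satisfy the hypotheses of Lemma \ref{signs}, and we take the $\epsilon_Q$ which it provides.

Whenever $\epsilon_Q=\pm1$, the factor $1+\epsilon_Qh_Q$ vanishes on the dyadic intervals of length $\delta/R$ given by Lemma \ref{packet}(i). Remove all these intervals from $K_{j-1}$, and let $K_j$ be the closure of the rest. By \eqref{len}, $K_j$ is a union of cells of rank $j+1$. Moreover,
\[
m(K_j)\le\big(1-c(\log R_j)/D_j\big)\,m(K_{j-1}).
\]
So by \eqref{par} the compact set $K=\bigcap K_j$ has measure zero.

\subsection{The coefficients}
Write $U_j-U_{j-1}=\sum_{M\in\M_j}V_M$, where $V_M$ is the contribution of the cells of type $M$.

\begin{lem}\label{coef}
For $0<n\le M$ we have $|\widehat{V_M}(n)|\le\phi(M)/R$. For all other integers $n$,
\[
|\widehat{V_M}(n)|\le e^{-2D}\phi(M)\,e^{-\sqrt{|n|/M}}\,e^{-\rho(|n|)/4}.
\]
\end{lem}

\begin{proof}
Let $\Omega=\Omega_{\lfloor\delta n\rfloor}$. By Lemma \ref{signs} and \eqref{L},
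\begin{equation}\label{VM}
|\widehat{V_M}(n)|\le CR\delta\,(2+\delta|n|)\sqrt{L\Omega}\le CR^{-3}\phi(M)\,(1+|n|/M)\sqrt\Omega .
\end{equation}
Since $\Omega\le1$, the first claim follows.

Let $n\le0$ or $n>M$. To bound $\Omega$ we apply Lemma \ref{cell} at points $\xi$ with $|\xi-n|\le1/\delta=M/R^2$. Such a point satisfies $\xi\le1/\delta$ or $\xi\ge M/2$, so $\Omega\le e^{-9D}$ by \eqref{v2} or \eqref{v1}. Next, if $|n|\ge2/\delta$ then $2|\xi|\ge|n|$, while if $|n|<2/\delta$ then $\rho(|n|)\le D+1$ by \eqref{X}. In both cases \eqref{v1} gives
\[
\Omega\le C\exp\big(D-\rho(|n|)-\tfrac12\sqrt{R|n|/M}\big).
\]
Multiplying the fourth roots of the two bounds, we get
\[
\sqrt\Omega\le C\exp\big(-2D-\tfrac14\rho(|n|)-\tfrac18\sqrt{R|n|/M}\big).
\]
Insert this in \eqref{VM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By Lemma \ref{coef} and \eqref{Mj}, $\widehat{U_j}(n)$ converges uniformly in $n$. The limit $c(n)$ therefore tends to zero, and it defines a distribution supported on $K$. So \eqref{series} converges to zero outside $K$. Put
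\[
\sigma(n)=\sum_je^{-2D_j}\sigma_j(n),\qquad\sigma_j(n)=\sum_{M\in\M_j}\phi(M)e^{-\sqrt{n/M}},\qquad n\ge0 .
\]
By \eqref{Mj}, $\sigma_j\le4$, and so $\sigma\le\frac12$. Lemma \ref{coef} gives $|c(0)-1|\le\sigma(0)$, so the series is nontrivial. Together with \eqref{Mj} it also gives
\begin{equation}\label{final}
|c(n)|\le\phi(n)+\sigma(n)e^{-\rho(n)/4},\qquad|c(-n)|\le\sigma(n)e^{-\rho(n)/4},\qquad n\ge1 .
\end{equation}

The sequences $e_M(n)=M^{-1/2}e^{-\sqrt{n/M}}$ satisfy $\langle e_M,e_{M'}\rangle\le C\sqrt{M/M'}$ for $M\le M'$. As the $M$ are powers of two, $\|\sigma_j\|_2^2\le C\sum_{\M_j}M\phi(M)^2\le Ce^{D_j}$. Hence $\sigma\in l^2$. If $\phi$ is doubling, then $\phi(M)\le C(n/M)^C\phi(n)$ for $M<n$, which together with \eqref{Mj} gives $\sigma\le C\phi$.

Finally, carry out the whole construction with $4\rho$ in place of $\rho$. By \eqref{final}, a small multiple of the resulting series has all the required properties.
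\end{proof}

\subsection{Remarks}\label{remarks}
1. Theorem \ref{regular} shows that the restriction $\omega(t)=e^{o(t)}$ in \cite{KO06} can be relaxed to $\omega(t)=O(e^{\alpha t})$ with $\alpha<1$. It cannot be removed, even if classical quasi-analyticity is excluded. Take a rapidly increasing sequence $n_k$, and put
\[
\rho(n)=\frac{n_k}{2^k\log n_k}\,\log n,\qquad n_k\le n<n_{k+1}.
\]
Then $\rho(n)=\omega(\log n)$, where $\omega(t)/t$ is a nondecreasing step function, and $\sum\rho(n)/n^2<\infty$. If each $n_{k+1}$ is large enough, then $\sum1/\omega(n)=\infty$. On the other hand $\ell(s)\ge2^{-k-1}$ for $s\le\rho(n_k)/2$, and we may assume $\rho(n_k)\ge2^{k+1}$. Thus $\ell(s)\ge1/(4s)$ for $s\ge1$, and $J(1,\rho)<\infty$. By the Corollary, no null-series satisfies \eqref{KO}.

\medskip
2. For pointwise bounds our criteria cover three situations: that of Theorem \ref{regular}, that of the Corollary, and compact null-series with doubling $\phi$ and arbitrary $\rho$. We do not obtain a criterion for the remaining pointwise majorants, which are irregular and lie outside every $l^q$ with $q<2$.

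\section{Uniqueness}

\subsection{}
We now prove Theorem \ref{unique}. From \cite[\S4]{KO06} we take the idea of following a truncated logarithmic mean from fine scales to coarse ones, losing a factor close to $1$ at each step. Those authors relate their scheme to \cite{B88,BV89}. Here it is applied to $L^2$ norms of smoothed copies of the series, and it is combined with a second kind of step which crosses a long range of scales at once.

Let $J<\infty$, and suppose that \eqref{series} is a null-series as in (i) or (ii). If $\rho$ is bounded, then $\ell(s)=0$ for large $s$, so $S(\infty)<\infty$. The coefficients are then in $l^2$, which is impossible. So assume $\rho\to\infty$. After halving the series and dividing $\rho$ by $4$, we have in both cases
\begin{equation}\label{H}
\sum_{|n|\le x}|c(n)|^2\le S(x),\qquad\sum_{N\le n\le x}|c(-n)|^2\le e^{-4\rho(N)}S(x),\qquad x,N\ge1 .
\end{equation}
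In case (i) the second inequality holds without the factor $S(x)$.

For real $D\ge2$ define
\[
L(D)=\min\{1,\ell(D)\},\qquad Y(D)=\lceil D^4/L(D)\rceil,\qquad B(D)=\log\big(3S(DY(D))\big).
\]
The function $B$ is nondecreasing, and $1\le B(D)\le\log S(1/\ell(D))+C\log D$ by \eqref{S1}. Hence
\begin{equation}\label{B}
\int_2^\infty B(D)\,\frac{dD}{D^2}<\infty,\qquad B(D)=o(D).
\end{equation}
From now on $D$ is sufficiently large, and $Y=Y(D)$.

Let $\F(D)$ be the set of functions $f=\sum c(n)\mu(n)\zeta^n$, where
\begin{equation}\label{mu}
|\mu(n)|\le\min\{1,DY/|n|\},\qquad|\mu(n)-1|\le2(1+|n|)/D .
\end{equation}
Write $f_N$ for the part of $f$ with frequencies $n>-N$. By \eqref{H} and \eqref{S2},
\begin{equation}\label{norm}
\|f\|_2\le e^{B(D)},\qquad\|f-f_N\|_2\le e^{B(D)-2\rho(N)},\qquad f\in\F(D).
\end{equation}
We measure the part of the circle on which $f$ is not yet small by
\[
\eps(f,D)=\frac1D\int_0^Dm\{|f|>e^{-s}\}\,ds,\qquad\eps(D)=\inf_{f\in\F(D)}\eps(f,D).
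\]
The integrand is nondecreasing in $s$. So $\eps(f,D)$ is nondecreasing in $D$, and
\begin{equation}\label{eps}
(1-\theta)\,m\{|f|>e^{-\theta D}\}\le\eps(f,D)\le m\{|f|>e^{-D}\},\qquad0\le\theta<1 .
\end{equation}
The theorem reduces to two claims.

\begin{lem}\label{step}
For every large $D$ there is $D'\ge2D$ such that
\[
\eps(D)\le\Big(1+C\,\frac{B(2D)}D\Big)\eps(D')+C\,\frac{e^{-2B(D)}}D .
\]
\end{lem}

\begin{lem}\label{start}
$\eps(D)\to0$ as $D\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{unique}]
Iterate Lemma \ref{step} along the sequence $D_0=D$, $D_{k+1}=D_k'$. The intervals $[2D_k,4D_k)$ are disjoint, so $\sum B(2D_k)/D_k\le C$ by \eqref{B}. With Lemma \ref{start} this gives $\eps(D)\le Ce^{-2B(D)}/D$. Take $f\in\F(D)$ for which $\eps(f,D)$ is at most twice this bound. By \eqref{eps} with $\theta=\frac12$, \eqref{norm} and the Cauchy--Schwarz inequality,
\[
|c(n)\mu(n)|\le\|f\|_1\le e^{-D/2}+e^{B(D)}\sqrt{2\eps(f,D)}\le CD^{-1/2}.
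\]
Let $D\to\infty$. Then $\mu(n)\to1$ by \eqref{mu}, so $c(n)=0$ for every $n$, a contradiction.
\end{proof}

\subsection{Two smoothing operators}
Say that $D$ is \emph{of the first kind} if $\rho(Y)>D$, and \emph{of the second kind} otherwise. In these two cases put, respectively,
\[
\nu(n)=e^{-(n+Y)/(DY)}\mathbf 1_{\{n>-Y\}}\qquad\text{and}\qquad\nu(n)=\frac{2iY}{n+2iY}.
\]
For a sequence $a$ with $|a(n)|\le|c(n)|$ define $T_Da=\sum a(n)\nu(n)\zeta^n$. Both multipliers satisfy $|\nu(n)|\le\min\{1,DY/|n|\}$ and $|\nu(n)-1|\le(1+|n|)/D$. Therefore $T_Da\in\F(D)$ if $a(n)\equiv c(n)$, and also if $a=\widehat f$ with $f\in\F(D')$ and $D'\ge2D$.

Given $a$, we write
\[
G_N(z)=\sum_{n>-N}a(n)z^{n+N},\qquad G_N^*(\zeta)=\sup_{0\le r<1}|G_N(r\zeta)| .
\]
For $D$ of the first kind,
\begin{equation}\label{first}
|T_Da(\zeta)|=|G_Y(r\zeta)|,\qquad r=e^{-1/(DY)}.
\end{equation}
The next lemma is the substitute for this identity when $D$ is of the second kind. Its proof estimates the Cauchy transform of the coefficients by a Poisson integral, as in the classical theorems of Levinson and Beurling (see \cite[Chap.~VII]{Ko88}).

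\begin{lem}\label{prop}
Let $D$ be large and of the second kind. There are an integer $N\ge Y$ and a number $D'$ with
\begin{equation}\label{Dprime}
cD^4\le D'\le\rho(N),\qquad B(D')\le B(D)+C\log D',
\end{equation}
which have the following property. If $|a(n)|\le|c(n)|$ and $G_N^*\le e^{-D'/(2D^2)}$ on a measurable set $E$, then
\[
\eps(T_Da,D)\le m(\T\setminus E)+e^{-2D}.
\]
\end{lem}

\begin{proof}
\emph{Choice of $N$ and $D'$.} By \eqref{ell} there is $W>D$ with $\int_D^Wdu/N_\rho(u)=L(D)/2$, and then $L(W)\ge L(D)/2$. For $k\ge0$ put
\[
t_k=2^kY,\qquad y_k=\frac{\min\{\rho(t_k),W\}}{t_k},\qquad s_k=\sum_{i\ge k}y_i .
\]
For $u\ge D$ we have $N_\rho(u)>Y$, so the first $t_k$ with $t_k\ge N_\rho(u)$ is less than $2N_\rho(u)$. Hence
\begin{equation}\label{s0}
s_0=\int_0^W\sum_{k:\ t_k\ge N_\rho(u)}\frac1{t_k}\,du\ge\frac{L(D)}2\ge\frac{D^4}{2Y}.
\end{equation}

Let $c_0\in(0,1)$ be an absolute constant, specified below. Let $q\ge0$ be the first index with $y_q>c_0s_{q+1}$. It exists because $y_k=s_{k+1}$ for large $k$. Put $N=t_q$ and $D'=y_qt_q=\min\{\rho(N),W\}$. We have $y_q\ge c_0s_q/2$, while $s_k\le2s_{k+1}$ for $k<q$. Therefore
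\begin{equation}\label{top}
D'\ge\tfrac12c_0s_qt_q\ge\tfrac12c_0s_0Y\ge\tfrac14c_0D^4 .
\end{equation}
Since $D'\le W$, we have $L(D')\ge L(D)/2$. Now \eqref{S1} gives the rest of \eqref{Dprime}.

\smallskip
\emph{The Cauchy transform.} Let $\|\cdot\|$ be the norm of $L^2(E)$, and consider the $L^2(E)$-valued function
\[
\Phi(\lambda)=\frac{Y^2}{24\lambda\sqrt{S(Y)}}\sum_n\frac{a(n)\zeta^n}{n+\lambda}.
\]
Let $\Phi_k$ be the same expression with the sum restricted to $n>-t_k$. Then $\Phi$ is analytic for $\im\lambda>0$ and $\Phi_k$ is analytic for $\re\lambda>t_k$. The logarithms of their norms are subharmonic there.

If $|\lambda|\ge Y$ and $|n+\lambda|\ge Y$, then $|n+\lambda|^{-1}\le Y^{-1}\min\{1,2|\lambda|/|n|\}$. Also $9S(2|\lambda|)\le36S(Y)|\lambda|^2/Y^2$ by \eqref{S1}. So \eqref{H} and \eqref{S2} give
\begin{alignat}{2}
\|\Phi\|\le\tfrac14,\qquad\|\Phi-\Phi_k\|&\le\tfrac14e^{-y_kt_k}&\qquad&\text{for }\im\lambda\ge Y,\label{F1}\\
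\|\Phi_k\|&\le\tfrac14&&\text{for }\re\lambda\ge2t_k.\label{F2}
\end{alignat}

Put $\eta=c_0/(4D^2)$. Let $z_k=y_k$ for $k<q$ and $z_q=s_q$, so that $z_k+\dots+z_q=s_k$. We claim that
\begin{equation}\label{claim}
\|\Phi\|\le e^{-\eta z_kt_k}\quad\text{on the segment }I_k=[4t_k,8t_k]+iY,\qquad0\le k\le q .
\end{equation}
First note a consequence. Suppose $\im\lambda\ge2Y$, $|\lambda|\le6t_k$ and $l\ge k$. In the half-plane $\{\im>Y\}$, the harmonic measure of $I_l$ at $\lambda$ is at least $c_1\im\lambda/t_l$, where $c_1=2/(225\pi)$. So if \eqref{claim} holds for the indices $k,\dots,q$, then
\begin{equation}\label{poisson}
\|\Phi(\lambda)\|\le\exp(-c_1\eta s_k\im\lambda),\qquad\im\lambda\ge2Y,\quad|\lambda|\le6t_k .
\end{equation}

\smallskip
\emph{Proof of \eqref{claim} by downward induction.} For $\lambda\in I_q$ and almost every $\zeta\in E$,
\[
\sum_{n>-N}\frac{a(n)\zeta^n}{n+\lambda}=\zeta^{-N}\int_0^1G_N(r\zeta)\,r^{\lambda-N-1}\,dr .
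\]
(Integrate up to $r_0<1$ and let $r_0\to1$; the series converges in $L^2$.) The hypothesis on $G_N^*$ now gives $\|\Phi_q\|\le\frac14e^{-D'/(2D^2)}$ on $I_q$. With \eqref{F1} and \eqref{top}, this proves \eqref{claim} for $k=q$.

Let $k<q$, and assume \eqref{claim} for the indices $k+1,\dots,q$. Consider the rectangle
\[
2t_k\le\re\lambda\le10t_k,\qquad|\im\lambda|\le2t_k .
\]
On its top side we may use \eqref{poisson} with $k+1$ in place of $k$. As $s_{k+1}\ge y_k/c_0$, we get there
\[
\|\Phi\|\le\tau:=\exp(-c_1\eta y_kt_k/c_0).
\]
Since $\tau\ge e^{-y_kt_k}$, \eqref{F1} gives $\|\Phi_k\|\le2\tau$ on the top side. Seen from any point of $I_k$, the top side has harmonic measure at least $\beta$ in the rectangle, where $\beta\in(0,\frac13]$ is absolute. By \eqref{F2} and the two-constants theorem,
\[
4\|\Phi_k\|\le(8\tau)^\beta\le2\tau^\beta\qquad\text{on }I_k .
\]
Using \eqref{F1} again, $\|\Phi\|\le\tau^\beta$ on $I_k$. With the choice $c_0=\beta c_1$ this is exactly \eqref{claim}.

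\smallskip
\emph{Conclusion.} We have $T_Da=-96\sqrt{S(Y)}\,\Phi(2iY)$ on $E$. By \eqref{poisson} with $k=0$, \eqref{s0} and \eqref{B},
\[
\|T_Da\|\le96\,e^{B(D)-cD^2}\le e^{-2D}.
\]
Chebyshev's inequality and \eqref{eps} finish the proof.
\end{proof}

\subsection{Proof of Lemma \ref{step}}
Suppose first that $D$ is of the first kind. Put $D'=2D$ and $B'=B(D')$. Take $f\in\F(D')$ and $a=\widehat f$. Then $G_Y\in H^2$, and $|G_Y|=|f_Y|$ on the circle. We use \eqref{first}, subharmonicity, the fact that $\log^+$ is $1$-Lipschitz, and \eqref{norm}:
\begin{align*}
D\,\eps(D)\le\int\log^+(e^D|T_Da|)\,dm&\le\int\log^+(e^D|f_Y|)\,dm\\
&\le\int\log^+(e^D|f|)\,dm+e^{B'-D}.
\end{align*}
The last integral equals $\int_{-\infty}^Dm\{|f|>e^{-s}\}\,ds$. By monotonicity of the integrand, the range $-2B'\le s\le D$ contributes at most $(D+2B')\eps(f,D')$. By Chebyshev's inequality and \eqref{norm}, the range $s<-2B'$ contributes at most $e^{-2B'}$. Finally $e^{B'-D}\le e^{-2B'}\le e^{-2B(D)}$. Taking the infimum over $f$ proves the lemma in this case.

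Now let $D$ be of the second kind, and take $N$ and $D'$ from Lemma \ref{prop}. Put $\theta=1/D$ and $B'=B(D')$. Take $f\in\F(D')$ and $a=\widehat f$. By \eqref{norm}, $G=G_N$ has $H^2$ norm at most $e^{B'}$, and $\|f-f_N\|_2\le e^{-D'}$. Let $E_0=\{\zeta:|G(\zeta)|\le2e^{-\theta D'}\}$. By \eqref{eps} and Chebyshev's inequality,
\[
m(\T\setminus E_0)\le\frac{\eps(f,D')}{1-\theta}+e^{-D'}.
\]

We remove two subsets from $E_0$. The first consists of the points where $P_r\mathbf 1_{E_0}(\zeta)<\theta$ for some $r$. Each such point is the centre of an open arc $I$, of measure $1-r$, with $m(I\cap E_0)\le C\theta\,m(I)$. As $\theta$ is small, $m(I\cap E_0)\le C\theta\,m(I\setminus E_0)$. Any compact set of such points is covered by finitely many of these arcs, with multiplicity at most two. So the first subset has measure at most $C\theta\,m(\T\setminus E_0)$. The second consists of the points where $P_r|G|(\zeta)>e^{B'+D}$ for some $r$. By the maximal theorem it has measure at most $Ce^{-2D}$.

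The remaining set $E$ satisfies
\[
m(\T\setminus E)\le(1+C/D)\,\eps(f,D')+Ce^{-2D}.
\]
For $\zeta\in E$ and $r<1$, the inequality $\log|G(r\zeta)|\le P_r(\log|G|)(\zeta)$ and Jensen's inequality give
\[
\log|G(r\zeta)|\le\theta\log(2e^{-\theta D'})+\log\big(1+P_r|G|(\zeta)\big)\le-\frac{D'}{D^2}+B'+D+2\le-\frac{D'}{2D^2}.
\]
The last step holds because, by \eqref{Dprime}, $B'+D+2\le CD'^{1/4}$ while $D'/D^2\ge cD'^{1/2}$. Lemma \ref{prop} now yields $\eps(D)\le(1+C/D)\eps(f,D')+Ce^{-2D}$. Take the infimum over $f$ and use $1\le B(D)=o(D)$. \qed

\subsection{Proof of Lemma \ref{start}}
In case (ii) the series defines a distribution supported on a compact set $K$ of measure zero. The multiplier $\mu(n)=\sin(n/Y)/(n/Y)$ satisfies \eqref{mu}. The corresponding $f$ vanishes outside the $1/Y$-neighbourhood of $K$, whose measure tends to zero. This proves the lemma in case (ii).

In case (i) take $a(n)=c(n)$. By \eqref{first} and \eqref{eps} for $D$ of the first kind, and by Lemma \ref{prop} for $D$ of the second kind, it suffices to show that
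\begin{equation}\label{priv}
m\{G_N^*>e^{-\rho(N)}\}\to0,\qquad N\to\infty .
\end{equation}
As in \cite[\S4.3]{KO06}, we use a Privalov domain.

The anti-analytic half of the series converges almost everywhere, by Carleson's theorem. Hence so does the analytic half. By Abel's theorem, $F(z)=\sum_{n\ge0}c(n)z^n$ has the nontangential limit $-\sum_{n<0}c(n)\zeta^n$ almost everywhere. Now $G_N=z^NF+p_N$, where $p_N$ is a polynomial with $\|p_N\|_2\le1$. The boundary function of $G_N$ is $-\sum_{n\le-N}c(n)\zeta^{n+N}$, and its $L^2$ norm is at most $e^{-2\rho(N)}$.

Let $\Gamma(\zeta)=\{z:|z-\zeta|<2(1-|z|)\}$, and fix $\delta\in(0,1)$. Apply Egorov's theorem to $F$, the nontangential maximal theorem to $p_N$, and Chebyshev's inequality to the boundary function of $G_N$. We find a number $A$, independent of $N$, and compact sets $E=E_N\subset\T$ with $m(E)>1-\delta$, such that:
\begin{itemize}
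\item $G_N(z)\to G_N(\zeta)$ as $z\to\zeta$ in $\Gamma(\zeta)$, uniformly in $\zeta\in E$;
\item $|G_N|\le A$ on $\mathcal P=\bigcup_{\zeta\in E}\Gamma(\zeta)$, and $|G_N|\le Ae^{-2\rho(N)}$ on $E$.
\end{itemize}
Let $w$ be the Poisson integral of $\mathbf 1_{\T\setminus E}$. A point $z\in\partial\mathcal P$ with $|z|<1$ is at distance at least $2(1-|z|)$ from $E$. So $w(z)\ge c_2$ at such points, with an absolute $c_2>0$. Therefore the subharmonic function
\[
\log|G_N/A|+2\rho(N)\,(1-w/c_2)
\]
has nonpositive upper limit at every point of $\partial\mathcal P$, and hence is nonpositive in $\mathcal P$.

By the weak type maximal inequality, $\sup_rw(r\zeta)\le c_2/4$ outside a set of measure $C\delta$. The radius to any point of $E$ lies in $\mathcal P$. So at the remaining points of $E$ we have $G_N^*\le Ae^{-3\rho(N)/2}$, which is at most $e^{-\rho(N)}$ for large $N$. Since $\delta$ is arbitrary, \eqref{priv} follows. This completes the proof of the lemma and of Theorem \ref{unique}. \qed

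\begin{thebibliography}{BBMST}

\bibitem[BBMST]{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, Flat Littlewood polynomials exist, \emph{Ann. of Math.} 192 (2020), 977--1004.

\bibitem[B89]{B89} A. Beurling, \emph{Collected Works}, Vol. 1, Birkh\"auser, Boston, 1989.

\bibitem[B88]{B88} A. A. Borichev, Boundary uniqueness theorems for almost analytic functions, and asymmetric algebras of sequences, \emph{Mat. Sb.} 136 (1988), 324--340.

\bibitem[BV89]{BV89} A. A. Borichev and A. L. Volberg, Uniqueness theorems for almost analytic functions, \emph{Algebra i Analiz} 1 (1989), 146--177.

\bibitem[I57]{I57} O. S. Ivashev-Musatov, On the coefficients of trigonometric null-series, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 21 (1957), 559--578.

\bibitem[KS94]{KS94} J.-P. Kahane and R. Salem, \emph{Ensembles parfaits et s\'eries trigonom\'etriques}, 2nd ed., Hermann, Paris, 1994.

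\bibitem[Ko88]{Ko88} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge Univ. Press, 1988.

\bibitem[K77]{K77} T. W. K\"orner, On the theorem of Iva\v sev-Musatov I, \emph{Ann. Inst. Fourier} 27, no. 3 (1977), 97--115.

\bibitem[K78]{K78} T. W. K\"orner, On the theorem of Iva\v sev-Musatov II, \emph{Ann. Inst. Fourier} 28, no. 3 (1978), 123--142.

\bibitem[KO03]{KO03} G. Kozma and A. Olevski\u\i, A null series with small anti-analytic part, \emph{C. R. Acad. Sci. Paris, Ser. I} 336 (2003), 475--478.

\bibitem[KO06]{KO06} G. Kozma and A. Olevski\u\i, Analytic representation of functions and a new quasi-analyticity threshold, \emph{Ann. of Math.} 164 (2006), 1033--1064.

\bibitem[KO13]{KO13} G. Kozma and A. Olevski\u\i, Singular distributions, dimension of support, and symmetry of Fourier transform, \emph{Ann. Inst. Fourier} 63 (2013), 1205--1226.

\bibitem[LP26]{LP26} A. Limani and T. Persson, Asymmetric uniqueness sets in $\ell^q$, arXiv:2603.08482.

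\bibitem[LM15]{LM15} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582; arXiv:1203.5747.

\bibitem[S85]{S85} J. Spencer, Six standard deviations suffice, \emph{Trans. Amer. Math. Soc.} 289 (1985), 679--706.

\end{thebibliography}
\end{document}
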